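# Free energy of large anharmonic crystals from one sample of an explicit normalizing flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Normalizing flows supply reference systems for free energy perturbation in solids, but their sampling efficiency deteriorates as the number of atoms $N$ grows. We construct a flow that needs no training and prove that it avoids this loss at low temperature. For a stable crystal with an analytic, finite-range potential, with or without point defects, one sample gives the total anharmonic free energy to within $\varepsilon k_BT$. For any fixed $\delta>0$, building and evaluating the flow takes $N(N/\varepsilon)^\delta$ operations, up to logarithmic factors. This holds for $N/\varepsilon$ as large as the exponential of a power of $1/T$. The hypotheses are verified for Stillinger–Weber silicon and its monovacancy. In the same regime, every flow with a fixed receptive field is shown to need exponentially many samples. All results are analytical.

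## 1. Introduction

Phase boundaries and defect populations are set by differences of free energies. For a defect, the difference is of order one and each term is of order $N$. A calculation that subtracts two absolute free energies must therefore control their total errors, and a small error per atom is not enough.

Conventional methods connect the crystal to a solvable reference through intermediate states. In the standard analysis of annealing, the number of steps grows in proportion to the number of degrees of freedom [1], so the work is of order $N^2$. Harmonically mapped averaging [2] reduces the prefactor. If a strongly convex potential is available only as a black box, $N^{1-o(1)}\varepsilon^{-2+o(1)}$ evaluations are necessary in the worst case [3].

Targeted free energy perturbation [4] replaces the intermediate states by an invertible map, which Boltzmann generators [5] learn. Ahmad and Cai [6] used this approach for a 216-atom silicon crystal and its monovacancy, and Wirnsberger et al. [7] treated other atomic solids. Ahmad and Cai identified the $N^2$ growth of their network as the obstacle to larger systems. The local flows of Schebek, Noé and Rogal [8] have linear cost, but their effective sample size for cubic ice falls from about 42% at $N=216$ to 0.02% at $N=1728$. Flow matching retains about 3% at $N=1000$ [9]. Sparse triangular flows have also been trained for lattice fields [10].

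Theoretical guarantees are more limited. Lüscher's trivializing maps [11] are built order by order, but at a fixed order their weights still broaden with the volume [12]. Masuki and Ashida [13] obtain Wasserstein bounds for a multiscale flow of nearly linear cost, assuming that the renormalized interactions remain quasi-local. The closest rigorous work is that of Katsevich and Katsevich [14], who construct explicit polynomial transport maps for general concentrating measures. In our variables their error is of order $N^{j+1}(k_BT)^j$ for each fixed $j$, which is small only when $N\ll 1/k_BT$.

The present study combines an order-by-order construction with the spatial structure of a solid. For crystals with point defects, the flow of order $k$ has error
$$N\,(k_BT\cdot{\rm polylog})^{(k+1)/2}$$
and cost $N\cdot{\rm polylog}^{\,k}$, where polylog denotes a fixed power of $\ln(N/\varepsilon)$. The order may grow with $N$. The admissible size thereby rises from $1/T$ to the exponential of a power of $1/T$, at almost linear cost. Acoustic phonons are retained, and the force constants need not be translation invariant.

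Section 2 states the assumptions, and Section 3 constructs the flow. Section 4 proves the main theorem. Section 5 applies it to point defects and silicon and makes the comparison with local flows. Section 6 discusses the limitations. The fast algorithms and a harmonic estimate are given in the appendices.

## 2. Free energy perturbation for a metastable crystal

Consider a periodic box of $L^3$ cells $\omega$, with a fixed number of atoms per cell and $N\ge2$ atoms in all. Let $x\in\mathbb R^n$, $n=3N$, be the displacement from an equilibrium structure. Units of length and energy are fixed throughout.

Choose a periodic, finite-range graph of bonds that connects the infinite lattice. The vector $(Dx)_\omega$ lists the differences of displacements across a fixed set of bonds near $\omega$, and every bond appears in some list. We write
$$U(x)=\sum_\omega V_\omega\big((Dx)_\omega\big),\qquad V_\omega(0)=0. \tag{1}$$
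The real functions $V_\omega$ may differ from cell to cell. We make three assumptions.

**(A1) Analyticity.** The $V_\omega$ extend holomorphically, with a common bound, to the polydisc $\|s\|_\infty<r_0$.

**(A2) Stability.** $\nabla U(0)=0$, and $H_0=\nabla^2U(0)\ge\kappa D^TD$ with $\kappa>0$.

**(A3) Basin.** The state is defined by a convex set $\Omega$, invariant under rigid translations, that contains $\{\|Dx\|_\infty<r_0\}$. On $\Omega$, the energy is $C^2$ and $\nabla^2U\ge H_0/2$.

By (A1) and (A2), the set $\{\|Dx\|_\infty<r_0\}$ itself satisfies (A3) once $r_0$ is small enough. Thus (A3) only selects the metastable state, for example by excluding vacancy jumps. The letters $c,C$ denote positive constants that depend on the bond graph and the constants above, but not on $N$, $T$, $\varepsilon$ or the order of the flow.

As in [6], a spring restrains the center of mass. With $\Pi$ the orthogonal projection onto rigid translations, put
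$$U_{\rm aug}=U+\tfrac12x^T\Pi x,\qquad H=H_0+\Pi,\qquad \lambda=\sqrt{k_BT}.$$
The spring and the momenta contribute known Gaussian factors, so the task is to compute
$$F=-k_BT\ln Z,\qquad Z=\int_\Omega e^{-U_{\rm aug}(x)/\lambda^2}dx. \tag{2}$$
We call the corresponding Boltzmann distribution $\mu$.

Let $z$ have the standard Gaussian density $\mu_z$, and let $x=f(z)$ be a bijection with absolute Jacobian determinant $\gamma(z)$. Then
$$Z=\mathbb E\,w(z),\qquad w(z)=\mathbf 1_\Omega(x)\,e^{-U_{\rm aug}(x)/\lambda^2}\,\frac{\gamma(z)}{\mu_z(z)}. \tag{3}$$
Free energy perturbation replaces this expectation by a mean over $n_s$ samples. Its efficiency is measured by the effective sample size, ${\rm ESS}=(\sum w)^2/(n_s\sum w^2)$.

One harmonic quantity enters the estimates. Let $\|A\|_{\rm rc}$ be the largest absolute row sum or column sum of a matrix, and define
$$K=DH^{-1/2},\qquad \Lambda=\max(1,\|K\|_{\rm rc}).$$
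Section 5 shows that $\Lambda$ is at most polylogarithmic in $N$ for crystals with point defects. Given $0<\varepsilon\le1$, set
$$\ell=2+\ln(N/\varepsilon),\qquad b=6\sqrt\ell,\qquad \mathcal C_b=[-b,b]^n.$$

## 3. Normalizing flow built order by order

The flow consists of a nonlinear triangular layer followed by a linear layer that produces the phonons. Both are stored in a multiscale form.

A *box of level* $l$ consists of the cells with a common value of $\lfloor\omega/2^l\rfloor$. The levels run from single cells up to a single box. Two boxes of one level are *adjacent* if their coordinates differ cyclically by at most two in each direction.

A *local kernel* is a matrix whose indices are attached to cells and whose entries have the form $a(u)\,a'(v)\,I(u,v)$. Here $I$ indicates that, at one specified level, $u$ and $v$ lie in the same box, or alternatively that they lie in adjacent boxes. Such a matrix is stored and applied in $O(N)$ operations.

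**Lemma 1.** *Let $0<\eta<1/2$ and $J=(2+\ln(N/\eta))^C$. In $NJ$ operations one can compute matrices $M$ and $\tilde K$, each a sum of at most $J$ local kernels, and a number $d_H$, such that*
$$\|M-H^{-1/2}\|_2\le\eta,\qquad \|\tilde K-K\|_2\le\eta,\qquad |d_H-\ln\det H|\le\eta.$$

The proof is in Appendix B. We take $\eta=e^{-C\ell}$ with $C$ large. In particular, $M$ is invertible and $\|\tilde K\|_{\rm rc},\|DM\|_{\rm rc}\le2\Lambda$.

Let $V_{\omega,j}$ be the Taylor term of $V_\omega$ of degree $j$. Under $x=\lambda H^{-1/2}y$, the reduced energy becomes
$$\frac{U_{\rm aug}}{\lambda^2}=\tfrac12|y|^2+\sum_\omega W_\omega((Ky)_\omega),\qquad W_\omega(s)=\sum_{j\ge1}\lambda^jV_{\omega,j+2}(s).$$
We look for a map
$$y=z+t(z),\qquad t=\sum_{m=1}^k\lambda^mt_m,$$
whose $i$th component is a polynomial in $z_1,\dots,z_i$. This is the Knothe–Rosenblatt, or autoregressive, form [15]. With $t_i'=\partial_it_i$, its Jacobian determinant is $\prod_i(1+t_i')$.

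Up to a constant and the errors of Lemma 1, $-\ln w$ equals
$$\mathcal E(z,\lambda)=\sum_i(z_it_i-t_i')+\sum_{m\ge1}\lambda^mP_m(z), \tag{4}$$
where
$$\sum_{m\ge1}\lambda^mP_m=\sum_i\Big[\tfrac12t_i^2+t_i'-\ln(1+t_i')\Big]+\sum_\omega W_\omega\big((\tilde K(z+t))_\omega\big). \tag{5}$$
The polynomial $P_m$ involves only $t_1,\dots,t_{m-1}$.

Let $\mathbb E_{>i}$ be the Gaussian average over $z_{i+1},\dots,z_n$, and let $\mathcal L_i=\partial_i^2-z_i\partial_i$. We define
$$t_{m,i}=-S_i\,\partial_iP_m,\qquad S_i=(1-\mathcal L_i)^{-1}\mathbb E_{>i}. \tag{6}$$
This is the classical solution of Stein's equation, applied to one coordinate at a time. The Hermite polynomials satisfy
$$\partial{\rm He}_a=a{\rm He}_{a-1},\qquad (1-\mathcal L){\rm He}_{a-1}=a{\rm He}_{a-1},\qquad (z-\partial){\rm He}_{a-1}={\rm He}_a.$$
Hence $(z_i-\partial_i)S_i\partial_iP=\mathbb E_{>i}P-\mathbb E_{>i-1}P$. Summing over $i$ gives
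$$\sum_i(z_it_{m,i}-t_{m,i}')+P_m=\mathbb EP_m. \tag{7}$$
Thus $\mathcal E$ is independent of $z$ through order $\lambda^k$. By induction, $\deg t_m\le m+1$ and $\deg P_m\le m+2$. For example, a single coordinate with $P_1=z^3$ has $t_1=-(z^2+2)$.

The next estimate depends on $N$ only through $b$ and $\Lambda$.

**Lemma 2.** *Let $\theta=1/(3b^3)$ and $\lambda_*=c\Lambda^{-3}b^{-7}$, with $c$ small enough. If $k+2\le b^2$, $z\in\mathcal C_b$ and $\lambda\le\lambda_*/2$, then*
$$|t_i|\le\theta\lambda/\lambda_*,\qquad |t_i'|\le b\theta,\qquad \Big|\mathcal E-\sum_{m\le k}\lambda^m\mathbb EP_m\Big|\le2n\Big(\frac{\lambda}{\lambda_*}\Big)^{k+1}. \tag{8}$$

*Proof.* For a polynomial $p=\sum_\alpha p_\alpha z^\alpha$, put $\|p\|_b=\sum_\alpha|p_\alpha|b^{|\alpha|}$. This norm is submultiplicative, bounds $|p|$ on $\mathcal C_b$, and satisfies
$$\sum_j\|\partial_jp\|_b\le\frac{\deg p}{b}\|p\|_b. \tag{9}$$
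For a family of polynomials $p=(p_j)$, put
$$[p]=\max_j\|p_j\|_b+b\max_i\sum_j\|\partial_ip_j\|_b.$$
By the product rule, $[\,\cdot\,]$ is submultiplicative under componentwise products. Also $[z]=2b$ and $[Ap]\le\|A\|_{\rm rc}[p]$. Equation (9) gives $[t_m']\le b[t_m]$.

We first bound the operation (6) on polynomials of degree at most $b^2$. The average $\mathbb E_{>i}$ does not increase $\|\cdot\|_b$, since the $a$th Gaussian moment is at most $a^{a/2}\le b^a$. For small $h>0$,
$$\|(1+h\mathcal L_i)z_i^a\|_b=(1-ha)b^a+ha(a-1)b^{a-2}\le b^a.$$
So $e^{u\mathcal L_i}$ is a contraction for $u\ge0$. Its Laplace transforms $(1-\mathcal L_i)^{-1}$ and $(2-\mathcal L_i)^{-1}$ are then contractions as well.

Now $\partial_iS_j$ equals $S_j\partial_i$ for $i<j$, vanishes for $i>j$, and equals $(2-\mathcal L_j)^{-1}\mathbb E_{>j}\partial_j$ for $i=j$. In every case, $\|\partial_iS_jp\|_b\le\|\partial_ip\|_b$. If $P=\sum_jp_j$ has degree at most $m+2\le b^2$, then $\|\partial_iP\|_b\le[p]/b$, and (9) yields
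$$[(S_j\partial_jP)_j]\le\frac{[p]}b+b\max_i\sum_j\|\partial_j\partial_iP\|_b\le\frac{m+2}{b}[p]\le b[p]. \tag{10}$$

We next show by induction that $\sum_{j\le m}\lambda_*^j[t_j]\le\theta$ for $m\le k$. Cauchy's estimates give $[(V_{\omega,j}(s_\omega))_\omega]\le(C[s])^j$, together with the corresponding multilinear bound. If the claim holds up to $m-1$, then (5), (6) and (10) give
$$\sum_{j\le m}\lambda_*^j[t_j]\le b\Big(\tfrac12\theta^2+b^2\theta^2+\sum_{j\ge1}\lambda_*^j(C\Lambda b)^{j+2}\Big)\le\frac\theta2+C\lambda_*\Lambda^3b^4\le\theta.$$
This proves the claim and the first two bounds in (8).

For $z\in\mathcal C_b$, the same estimates show that $\mathcal E$ is holomorphic on $|\lambda|\le\lambda_*$, with $|\mathcal E|\le n(2b\theta+\theta/b)\le n$. Its $m$th Taylor coefficient is therefore at most $n\lambda_*^{-m}$ in modulus. Summing over $m>k$ and using (7) gives the last bound. ∎

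To define the flow everywhere, let $\bar z$ be $z$ with each coordinate clipped to $[-b,b]$, and set
$$f(z)=\lambda M\Phi(z),\qquad \Phi(z)=z+t(\bar z). \tag{11}$$
Each $\Phi_i$ increases in $z_i$ with slope at least $2/3$, so $f$ is a bijection of $\mathbb R^n$. On $\mathcal C_b$ we have $\|Df(z)\|_\infty\le2\lambda\Lambda(b+1)<r_0$, so the generated configuration lies in $\Omega$.

## 4. Generated distribution as a reference state

For $z\in\mathcal C_b$, the one-sample form of (3) is
$$\hat F(z)=U_{\rm aug}(f(z))-k_BT\Big[\tfrac12|z|^2+\sum_i\ln(1+t_i')+\frac n2\ln(2\pi k_BT)-\frac{d_H}2\Big], \tag{12}$$
where $-d_H/2$ stands in for $\ln|\det M|$. The temperature scale set by Lemma 2 is
$$k_BT_*=\lambda_*^2=c\,\Lambda^{-6}\ell^{-7}.$$
Costs below count exact real operations. The Taylor coefficients of the $V_\omega$ through degree $k+2$ are taken as input, and one evaluation of $U$ costs $O(N)$.

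**Theorem.** *Assume (A1)–(A3) and $T\le T_*/4$. Let $k$ be the least positive integer with $2n(T/T_*)^{(k+1)/2}\le\varepsilon/8$. Then the flow (11) has the following properties.*

1. *Every $z\in\mathcal C_b$ satisfies $|\hat F(z)-F|\le\varepsilon k_BT$. A Gaussian $z$ lies in $\mathcal C_b$ with probability at least $1-\varepsilon/100$.*
2. *Every batch of latent vectors in $\mathcal C_b$ has ${\rm ESS}\ge e^{-2\varepsilon}$. The generated distribution is within $\varepsilon$ of $\mu$ in total variation.*
3. *The number of operations needed to build the flow and compute $f(z)$ and $\hat F(z)$ is at most*
$$N\ell^{Ck}\le N\ell^{C'}(N/\varepsilon)^{C'\ln\ell/\ln(T_*/T)}. \tag{13}$$

*Proof.* The definition of $k$ gives
$$k\le1+\frac{2\ln(16n/\varepsilon)}{\ln(T_*/T)}, \tag{14}$$
so $k+2\le b^2$ and Lemma 2 applies.

We have $\|H^{1/2}M-I\|_2\le C\eta$ and $\|DM-\tilde K\|_2\le C\eta$. On the relevant arguments, $|\nabla W_\omega|\le C\lambda\Lambda^2b^2\le C$. Hence, on $\mathcal C_b$, the function $-\ln w$ differs from $\mathcal E$ plus a constant by at most $Cnb^2\eta\le\varepsilon/8$. It follows that, for some number $a_0$,
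$$|\ln w(z)-a_0|\le\varepsilon/4\qquad(z\in\mathcal C_b). \tag{15}$$

We must also show that the flow has not missed a significant part of the basin. Let $\nu$ be the law of $y=(\lambda M)^{-1}x$ under $\mu$. Its support is convex, and its potential has Hessian at least $M^THM/2\ge I/4$. The Brascamp–Lieb inequality [16] therefore gives ${\rm Var}_\nu\psi\le4\,\mathbb E_\nu|\nabla\psi|^2$. Taking $\psi=\min\{1,(\|y\|_\infty-b+2)_+\}$, we obtain
$$\nu(\mathcal C_{b-2})\,\nu(\mathcal C_{b-1}^{\,c})\le4\,\nu(\mathcal C_{b-1}\setminus\mathcal C_{b-2}). \tag{16}$$

The map $\Phi$ moves each coordinate by less than one. The shell on the right of (16) is thus contained in $\Phi(\mathcal C_b\setminus\mathcal C_{b-3})$, while $\mathcal C_{b-2}$ contains $\Phi(\mathcal C_{b-3})$. Put
$$\zeta=\mu_z(\mathcal C_{b-3}^{\,c})\le2ne^{-(b-3)^2/2}\le\varepsilon/100.$$
For any measurable set $A$, we have $\nu(\Phi(A))=Z^{-1}\int_Aw\,d\mu_z$. Equations (15) and (16) now imply
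$$\nu(\mathcal C_{b-1}^{\,c})\le\frac{4e^{\varepsilon/2}\zeta}{1-\zeta}\le8\zeta.$$

Since $\mathcal C_{b-1}\subset\Phi(\mathcal C_b)$, this gives $(1-8\zeta)Z\le\int_{\mathcal C_b}w\,d\mu_z\le Z$. Together with (15),
$$|\ln w-\ln Z|\le0.6\,\varepsilon\quad\text{on }\mathcal C_b. \tag{17}$$
Replacing $\ln|\det M|$ by $-d_H/2$ adds an error of at most $Cn\eta\le\varepsilon/4$. This proves the first statement.

The second follows from (17). Indeed, ${\rm ESS}\ge\min w/\max w$, and the generated and target densities share a mass of at least $e^{-0.6\varepsilon}(1-\zeta)\ge1-\varepsilon$.

Appendix A evaluates $t$ and $t'$ in $N(CkJ)^{Ck}$ operations, including the symbolic solution of (6). Since $k\le C\ell$ and $J\le\ell^C$, Lemma 1 and (14) give (13). ∎

The choice $z=0$ makes the calculation deterministic. Moreover, $\hat F$ does not involve $\Omega$, so all basins satisfying (A3) have the same free energy to within $2\varepsilon k_BT$.

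## 5. Application to perfect crystals and point defects

### 5.1. Range of system sizes

Write the Hessian as $H_0=D^T(A^0+B)D$, with block-diagonal $A^0$ and $B$. Here $A^0$ has identical blocks and describes a perfect crystal that satisfies (A2) at every wave vector. The blocks $B_\omega$ describe the defects. Appendix C proves that
$$\Lambda\le C(1+\beta)(\ln N)^4,\qquad \beta^2=\sum_\omega\|B_\omega\|_2^2. \tag{18}$$

Outside a defect core, $\|B_\omega\|_2$ is at most a constant times the relaxation strain. So $\beta$ is bounded for a fixed number of point defects whose strain is square summable uniformly in $N$. In that case $k_BT_*\ge c\ell^{-31}$, and (13) yields the following.

**Corollary.** *For such crystals there is a constant $C$ with the following property. If $0<\delta\le1$ and*
$$2+\ln(N/\varepsilon)\le(k_BT)^{-\delta/C}, \tag{19}$$
*then statements 1 and 2 of the Theorem hold, at a cost of at most $N\ell^C(N/\varepsilon)^\delta$ operations.*

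If $N/\varepsilon$ is at most a fixed power of $1/k_BT$, then $k$ stays bounded as $T\to0$. The cost is then $N$ times a power of $\ell$.

### 5.2. Diamond-cubic Si

We now verify the assumptions for the two systems of Ahmad and Cai.

#### 5.2.1. Perfect crystal

The Stillinger–Weber cutoff [17], 3.77 Å, lies below the second-neighbor distance, 3.84 Å. Near the ideal structure, the energy is therefore an analytic function of first-neighbor bonds, which is (A1). Each bond is at the minimum of the pair term, and each bond angle has cosine $-1/3$. The forces vanish, and
$$x^TH_0x=k_r\sum_{\rm bonds}(\Delta r)^2+k_\vartheta\sum_{\rm angles}(\Delta\cos\vartheta)^2, \tag{20}$$
where $k_r,k_\vartheta>0$ and $\Delta$ denotes a first-order change.

Two bonds and their angle determine a second-neighbor distance. Thus (20) controls the central-force energy of each fcc sublattice. For wave vector $q$ and polarization $v$, this energy is proportional to
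$$\sum_e\sin^2(q\cdot e/2)\,(e\cdot v)^2,$$
where $e$ runs over the six edges of a lattice tetrahedron.

For real $v\ne0$, the edges not orthogonal to $v$ connect all four vertices, so they generate the lattice. The sum is therefore positive at every nonzero $q$ in the Brillouin zone. The same is true of its long-wave form $\sum_e(q\cdot e)^2(e\cdot v)^2$. By compactness, the sum is at least $c|q|^2|v|^2$.

Consequently, (20) controls the sum of squares of all second-neighbor displacement differences. The displacement of an atom relative to its neighbors is then controlled by the extensions of three independent bonds. This proves (A2), and $\beta=0$.

#### 5.2.2. Monovacancy

Removing an atom deletes finitely many terms, each of which is separately stationary. The unrelaxed vacancy is thus an equilibrium. Its formation energy is two bond energies, 4.3366 eV, which is the zero-temperature value in [6].

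The fcc sublattice of the missing atom tiles space by tetrahedra and octahedra, each infinitesimally rigid. Those not touching the vacancy are connected through triangular faces. Choose a finite face-connected family of them that contains the twelve second neighbors of the vacancy.

Suppose the surviving terms of (20) vanish on a fixed patch around this family. The family then moves rigidly. Each first neighbor of the vacancy follows the same motion, because it retains three independent bonds. Assigning this motion to the missing atom makes the deleted terms vanish too.

We are comparing two quadratic forms in a fixed finite dimension. The inclusion of their kernels implies that the deleted terms, minimized over the missing displacement, are at most $C$ times the surviving terms on the patch. In any box containing the patch, stability of the perfect crystal therefore gives stability of the vacancy, uniformly in $N$.

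To keep the form (1), retain the missing atom as a ghost, tied by a harmonic spring to one neighbor and left unrestricted in $\Omega$. It contributes an explicit Gaussian factor to $Z$, which is divided out. Assumptions (A1)–(A3) hold, and $B$ has bounded support.

A small uniform dilation, as needed for thermal expansion, preserves these conclusions. The perfect crystal remains in equilibrium by symmetry, and (A2) survives small changes of the Hessian blocks. The vacancy acquires small forces confined to its core. Since $\|Dx\|_\infty\le\|Dx\|_2$, the implicit function theorem in the latter norm gives a nearby stable equilibrium with bounded $\beta$.

Under (19), one sample for each crystal thus determines the formation free energy $F^{\rm vac}-\frac{N-1}NF^{\rm per}$ to within $2\varepsilon k_BT$.

### 5.3. Comparison with local flows

Say that a generator has *receptive radius* $R$ if its latent variables are independent and attached to cells, and each displacement depends only on those within distance $R$. A common translation of all atoms may be added. This covers a fixed number of layers acting on fixed neighbor lists, of any width, with or without auxiliary variables.

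**Proposition.** *Consider a stable perfect crystal with $k_BT\le(\ln N)^{-C}$. For each $R$ there is $c_R>0$ such that the following holds for large $N$. For any generator of radius $R$, free energy perturbation with $n_s$ samples overestimates $F$ by at least $c_RNk_BT$, with probability at least $1-(n_s+1)e^{-c_RN}$.*

*Proof.* Fix one displacement coordinate in the unit cell. Let $X_\omega$ be its difference between cells $\omega+e_1$ and $\omega$, divided by $\lambda$. In the harmonic crystal, $X$ has spectral density
$$|e^{iq_1}-1|^2\,(\hat H_0(q)^{-1})_{11}.$$
This function is bounded, and continuous for $q\ne0$. It vanishes on the plane $q_1=0$ and is bounded below on the $q_1$ axis near the origin. It is therefore not a trigonometric polynomial. Hence there is $\omega_0$ with $\|\omega_0\|_\infty>2R+2$ for which $X=X_0$ and $Y=X_{\omega_0}$ have nonzero limiting covariance. For these Gaussian variables, $\mathbb E\sin X=0$ and $s_R=|\mathbb E\sin X\sin Y|>0$.

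Apply the Theorem with $\varepsilon=1/N$. By (8), $Df(z)/\lambda=Kz+o(1)$ in the maximum norm on $\mathcal C_b$, provided $C$ is large. The two expectations under $\mu$ thus tend to their harmonic values.

Under the local generator, $X$ and $Y$ are independent, so $|\mathbb E\sin X\sin Y|\le|\mathbb E\sin X|$. Therefore one of the functions $\pm\sin X$ and $\pm\sin X\sin Y$ has a generated mean that exceeds its Boltzmann mean by at least $s_R/4$.

Choose such a function at each of $N'\ge c'_RN$ translates, spaced so that they depend on disjoint latent variables and disjoint bonds. Let $\Psi$ be their sum, and put
$$\mathcal S=\{\Psi\ge\mathbb E_\mu\Psi+s_RN'/8\}.$$
By Hoeffding's inequality, a generated sample misses $\mathcal S$ with probability at most $e^{-c_RN}$.

The function $\Psi$ is $C\sqrt{N'}$-Lipschitz in $H^{1/2}x/\lambda$. Under $\mu$, this vector has a potential with Hessian at least $I/2$. Gaussian concentration for such measures [18] gives $\mu(\mathcal S)\le e^{-2c_RN}$, after decreasing $c_R$.

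Finally, $\mathbb E[w\mathbf 1_{\mathcal S}]\le Z\mu(\mathcal S)$. By Markov's inequality, the sample mean of $w\mathbf 1_{\mathcal S}$ exceeds $Ze^{-c_RN}$ with probability at most $e^{-c_RN}$. All samples lie in $\mathcal S$ except with probability at most $n_se^{-c_RN}$. ∎

The constant $c_R$ can be very small, so this is compatible with the accurate free energies per atom reported in [8].

## 6. Conclusion and discussion

We have constructed a Boltzmann generator whose weights are nearly constant, with a proved bound on the total free energy. It replaces the trained network of quadratic size and the ten thousand reweighting samples of [6] by an explicit map of almost linear cost and one sample. The Proposition shows that a fixed receptive field cannot achieve this.

The result has three main limitations.

- It is a low-temperature result for one basin. Condition (19) does not allow $N\to\infty$ at fixed $T$.
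- The constants have not been evaluated, and the powers of $\ell$ are large. No guarantee is claimed at any particular temperature in kelvin, including the 1600–2000 K range of [6].
- The algorithm has not been implemented. The improvement is in proved scaling, and we make no claim about running times at present system sizes.

The Theorem allows the site energies to vary arbitrarily from cell to cell, subject to (A1)–(A3). For extended defects that fit this description, the remaining question is a purely harmonic one, namely the size of $\Lambda$. At higher temperatures, the first few orders of (6) may provide a useful starting point for training.

## Appendix A. Form and fast evaluation of the mapping function

We express the flow as a sum of diagrams and evaluate each on the tree of boxes. The upward pass follows the fast multipole method [19]. Separable expansions of propagators were used for imaginary-time diagrams by Kaye et al. [20].

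**Diagrams.** A diagram is a connected bipartite multigraph with two kinds of vertices.

- A *cell vertex* has degree $j\ge3$. It carries a cell $\omega$ and a Taylor coefficient of $V_{\omega,j}$, selected by component labels on its edges.
- A *latent vertex* carries an index $i$ and a factor $z_i^a$, with $a\ge0$. The latent vertices are listed in a fixed order.

Each edge carries the corresponding entry of $\tilde K$. The value of the diagram is the product of all factors, summed over all cells and over $i_1<i_2<\cdots$. In a *rooted* diagram, one latent index is held fixed. The *order* is the sum of $j-2$ over the cell vertices.

We claim that $P_m$ is a linear combination of diagrams of order $m$, and that $t_m$ and $t_m'$ are combinations of rooted ones. The coefficients do not depend on the crystal. Start from $z_i$, which is a rooted diagram of order zero, and consider the operations in (5) and (6).

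A componentwise product identifies roots. A Taylor term joins roots to a new cell vertex and sums over them. In both cases we split the sum according to the relative order of the latent indices, merging those that coincide. Summation over $i$ forgets the root.

The derivative $\partial_i$ selects a root and lowers its exponent. Since the indices are distinct and ordered, $\mathbb E_{>i}$ replaces the later powers by Gaussian moments. The operator $(1-\mathcal L_i)^{-1}$ replaces the power at the root by a polynomial of the same degree. This proves the claim.

A diagram of order $m\ge1$ has at most $m$ cell vertices, $3m$ edges and $3m$ latent vertices. Its total exponent is at most $m+2$. There are therefore at most $(Cm)^{Cm}$ diagrams. If like terms are collected at each order, all coefficients through order $k$ are found in $(Ck)^{Ck}$ operations.

**Ordering constraints.** Number the coordinates so that every box occupies consecutive indices. Two distinct indices either share a cell or lie in different children of a unique smallest common box. Thus $\mathbf 1[i<j]$ is a sum of $O(\ln N)\le J$ local kernels. We treat each inequality $i_r<i_{r+1}$ as one more edge, which gives at most $6k$ edges in all.

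**Summation.** Expand every edge into its local kernels. This produces at most $J^{6k}$ terms. In each term, absorb the factors $a,a'$ into the vertices, so that an edge becomes a constraint on two boxes of one level.

Call a connected component of the edges of level at most $l$ an *$l$-cluster*. For each such cluster, tabulate its partial sum as a function of the level-$l$ boxes of its vertices, including only the constraints of level at most $l$.

Adjacent boxes have adjacent parents, and a box is adjacent to at most 125 boxes. Following a spanning tree of the cluster shows that its table has at most $C^kN8^{-l}$ admissible entries.

At level zero the entries are computed directly. To go up one level, add each entry to the entry of its parent boxes. Then multiply the tables of the clusters that merge, and impose the constraints of the new level. The top table holds the value of the term, and the total work is $C^kN$.

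For a rooted diagram, attach an extra weight $\xi_i$ to the root and sum over $i$. The $n$ rooted values form the gradient of this sum with respect to $\xi$. Reverse differentiation computes it at a constant multiple of the cost [21]. Altogether, $t$ and $t'$ require $N(CkJ)^{Ck}$ operations.

## Appendix B. Compression of the harmonic layer

This appendix proves Lemma 1. The iterated coarse approximation adapts an idea of Bebendorf and Hackbusch [22], and the coloring is a form of matrix probing [23].

Let $g=\lceil C_1\ln(N/\eta)\rceil$. Call an error *negligible* if it is at most $N^Ce^{-cg}$, with $c,C$ independent of $C_1$. Taking $C_1$ large at the end makes such errors smaller than $\eta$.

**Reduction to resolvents.** By (A2) and the discrete Poincaré inequality, the nonzero eigenvalues $\xi$ of $H_0$ lie in $[cL^{-2},C]$. We use the beta and Frullani integrals
$$\xi^{-1/2}=\frac1{\mathrm B(\frac12,g-\frac12)}\int_0^\infty\frac{\tau^{-1/2}\,d\tau}{(1+\tau\xi)^g},\qquad
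\ln\xi=\int_0^\infty\Big[\frac1{(1+\tau)^g}-\frac1{(1+\tau\xi)^g}\Big]\frac{d\tau}\tau.$$
Restricting them to $e^{-g}\le\tau\le CL^2$ causes a negligible error.

The integrands are holomorphic for ${\rm Re}\,\tau>0$, where $|1+\tau\xi|\ge1$. Gauss quadrature with $g$ nodes on each dyadic interval therefore also has negligible error [24], and it uses $O(g^2)$ nodes.

The translation modes are corrected by a known multiple of $\Pi$, which is a sum of three local kernels. The trace of a local kernel costs $O(N)$. It is thus enough to compress $G^g$ and $DG^g$ at each node, where $G=(I+\tau H_0)^{-1}$.

**Coarse factorization.** Put $h=\lfloor c_1\sqrt\tau\rfloor$, with $c_1$ small. Partition the torus into blocks with sides between $h$ and $2h$. Let $Q=\sum_\chi\chi\chi^T$ project onto the fields that are constant on each block, with three orthonormal vectors $\chi$ per block. If $h=0$, take $Q=I$, single cells as blocks, and coordinate vectors as the $\chi$.

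The Poincaré inequality gives $\|(I-Q)v\|_2\le Ch\|Dv\|_2$, and (A2) gives $\|DG\|_2\le C\tau^{-1/2}$. Hence $\|(I-Q)G\|_2\le e^{-1}$. In the identity
$$G^g=\sum_{j=0}^{g-1}\big((I-Q)G\big)^jQ\,G^{g-j}+\big((I-Q)G\big)^g,$$
the last term is negligible. Every other term has the form $\sum_\chi(X\chi)(Y\chi)^T$, with $X=((I-Q)G)^j$ and $Y=G^{g-j}$.

**Localization.** We use the Combes–Thomas argument [25]. Put $\sigma=1+\sqrt\tau$, and let $\phi$ be $c_2/\sigma$ times the distance to the block of $\chi$. Write $H_0=D^TAD$, with $A$ block diagonal and bounded. Then
$$e^\phi H_0e^{-\phi}=(D+E_+)^TA(D+E_-),\qquad \|E_\pm\|_2\le Cc_2/\sigma.$$
By (A2) and Young's inequality, the quadratic form of this matrix is at least $-C(c_2/\sigma)^2|v|^2$. For small $c_2$, it follows that $\|e^\phi Ge^{-\phi}\|_2\le2$. Also $\|e^\phi Qe^{-\phi}\|_2\le C$.

At distance $\rho$ from the block, the entries of $X\chi$, $DX\chi$ and $Y\chi$ are therefore at most $C^ge^{-c_2\rho/\sigma}$. They are negligible beyond $\rho=C_2g\sigma$, for a suitable $C_2$.

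**Coloring.** Take the smallest level with $2^l\ge2\rho+2\sigma$, or the top level if there is none. Color the vectors $\chi$ with $O(g^3)$ colors, so that distinct vectors of one color lie in blocks more than $5\cdot2^l$ apart.

Points within $\rho$ of the same block lie in adjacent level-$l$ boxes. Points within $\rho$ of two different blocks of one color do not. If $\psi$ is the sum of the vectors of one color, that color therefore contributes
$$(X\psi)(u)\,(Y\psi)(v)\,\mathbf 1[u,v\text{ lie in adjacent boxes}],$$
up to a negligible error. This is a single local kernel. The same holds with $DX$ in place of $X$. In total, $O(g^6)$ local kernels suffice.

Finally, $I+\tau H_0$ is spectrally equivalent to $I+\tau D^TD$, uniformly in $\tau$. The latter matrix is inverted by fast Fourier transform. Preconditioned Richardson iteration thus applies $G$ with negligible error in $O(gN\ln N)$ operations. All the vectors above are computed in $Ng^C$ operations. ∎

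## Appendix C. Bound on $\Lambda$

Resolvent comparisons between perfect and defective lattices were used for harmonic entropies by Braun, Duong and Ortner [26]. We need a version in the norm $\|\cdot\|_{\rm rc}$. With $G$ as above, put $\Gamma=\tau DGD^T$. A superscript $0$ refers to the perfect crystal.

**Perfect crystal.** Connectivity of the bond graph gives $|q||v|\le C|\hat D(q)v|$ on the Brillouin zone. Let $Y=(I+\tau\hat D^*A^0\hat D)^{-1/2}$. Stability implies
$$\|Y\|_2\le1,\qquad \|\sqrt\tau\,\hat DY\|_2\le C,\qquad \|\sqrt\tau\,Y\|_2\le C/|q|.$$
Hence $\|\sqrt\tau(\partial^\alpha\hat D)Y\|_2\le C|q|^{-|\alpha|}$ for $|\alpha|\le4$.

Differentiating the inverse shows that $\partial^\alpha\hat G^0=YX_\alpha Y$, with $\|X_\alpha\|_2\le C|q|^{-|\alpha|}$. The symbols of $\sqrt\tau DG^0$ and $\Gamma^0$ therefore have derivatives bounded by $C|q|^{-|\alpha|}$, uniformly in $\tau$.

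Split either symbol smoothly into shells $|q|\sim2^{-j}$. Four integrations by parts bound the kernel of a shell by $C8^{-j}(1+2^{-j}|\omega|)^{-4}$, whose sum over $\omega$ is bounded. Periodization does not increase this sum. The nonzero wave vectors of the box are covered by $O(\ln N)$ shells, and $q=0$ makes a bounded contribution. Thus
$$\|\sqrt\tau DG^0\|_{\rm rc}+\|\Gamma^0\|_{\rm rc}\le C\ln N.$$

**Defects.** The resolvent identity gives
$$DG=(I-\Gamma B)DG^0,\qquad \Gamma=\Gamma^0-\Gamma^0B\Gamma^0+\Gamma^0(B\Gamma B)\Gamma^0.$$
By (A2), $\|\Gamma\|_2\le1/\kappa$, so every row of $B\Gamma$ has bounded Euclidean norm. The Cauchy–Schwarz inequality and symmetry give $\|B\Gamma B\|_{\rm rc}\le C\beta$. Consequently,
$$\|\sqrt\tau DG\|_{\rm rc}\le C(1+\beta)(\ln N)^3.$$

Insert this bound in
$$K=\frac1\pi\int_0^\infty\sqrt\tau\,DG\,\frac{d\tau}\tau$$
on the range $N^{-2}\le\tau\le N^2$. Outside that range, use $\|\cdot\|_{\rm rc}\le C\sqrt N\|\cdot\|_2$ and $\|\sqrt\tau DG\|_2\le C\min(\sqrt\tau,L/\sqrt\tau)$, which give a bounded contribution. This proves (18). ∎
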